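\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\R{{\mathbb R}}
\def\dist{{\rm d_{BM}}}
\def\Vol{{\rm Vol}}
\def\Ill{{\mathcal I}}
\def\Inter{{\rm Int\,}}

\begin{document}

\title[Illumination near the cube]{A short proof of the illumination conjecture near the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The illumination conjecture predicts that $2^n$ directions illuminate any convex body in $\R^n$,
and that only parallelotopes need that many. Livshyts and Tikhomirov confirmed this in a
Banach--Mazur neighborhood of the cube. We give a short elementary proof of their theorem.
A variation of one step shows that the radius of the neighborhood need not depend on $n$:
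apart from parallelotopes, all convex bodies at distance at most $1.01$ from the cube
are illuminated by $2^n-1$ directions.
\end{abstract}

\maketitle

\section{Introduction}

The illumination problem asks how many parallel beams are needed to light the boundary of a convex body.
Let $B\subset\R^n$ be a convex body, that is, a compact convex set with interior points.
A non-zero vector $d$ {\it illuminates} a point $x\in\partial B$ if $x+td\in\Inter B$ for some $t>0$.
The {\it illumination number} $\Ill(B)$ is the least number of vectors which together illuminate
every point of $\partial B$. It is an affine invariant, and it equals the least number of
smaller positive homothets of $B$ that cover $B$.

\begin{conjecture}[Levi--Hadwiger--Gohberg--Markus]
Parallelotopes, whose illumination number is $2^n$, are the only convex bodies $B\subset\R^n$ with $\Ill(B)\geq 2^n$.
\end{conjecture}

In arbitrary dimension, Gorodzha \cite{G} recently obtained the bound
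$$\Ill(B)\leq 2^n\big(n\log n+n\log\log n+O(n)\big),$$
along with the fractional version of the conjecture.
The planar case goes back to Levi \cite{L}.
In $\R^3$, the inequality $\Ill(B)\leq 8$ is due to Aiger, Har-Peled and \v{Z}u\v{z}i\'c \cite{AHZ},
while the description of the equality cases is still open; see \cite{W} for a partial result.
The conjecture is also known for several special classes of bodies, which are surveyed in \cite{BK}.

\medskip

This note concerns bodies close to the cube $Q:=[-1,1]^n$.
The {\it Banach--Mazur distance} $\dist(B,Q)$ is the infimum of those $\lambda\geq1$ for which
$B\subset P\subset\lambda B+y$ for some parallelotope $P$ and some $y\in\R^n$.
Motivated by the local result of Nazarov, Petrov, Ryabogin and Zvavitch \cite{NPRZ} on Mahler's conjecture,
Livshyts and Tikhomirov \cite{LT} proved the following theorem, for $n\geq 3$ and with an unspecified $\delta(n)>0$.
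Our purpose is to give it a short self-contained proof.

\begin{theor}\label{t: main}
Let $n\geq 2$ and $\delta:=18^{-n}/(3n)$. Every convex body $B\subset\R^n$ with
$1<\dist(B,Q)\leq 1+\delta$ satisfies $\Ill(B)\leq 2^n-1$.
\end{theor}

The general plan comes from \cite{LT}. One starts with a direction for each vertex of the cube,
merges two adjacent directions into one, and tilts their neighbors, so that at most one point near each
of the two vertices needs special attention.
In \cite{LT}, such points are selected by minimizing a solid angle and are controlled through several compactness arguments.
The pair to be merged is then found by a case analysis of the convex hull of all $2^n$ selected points.

We replace both of these steps. The exceptional points are defined by a single inequality in the
$\ell_\infty$--norm, which makes their uniqueness immediate.
To find the pair, we let $Q$ be a parallelotope of least volume containing $B$.
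Then $B$ has a chord of length $2$ in each coordinate direction, whereas two adjacent exceptional
points lie in a thin box of length less than $2$. Sliding this box towards the parallel chord
brings both points into the interior of $B$.

The chord property of the minimal parallelotope is a form of Auerbach's lemma.
Papadoperakis \cite{P} used it in the illumination problem, also in order to fit boxes inside the body (see \cite{PS} for higher dimensions),
and for symmetric bodies the same normalization appears in \cite{NPRZ}.
It is the only step of our proof in which the dimension affects the constants.
Minimizing over a smaller family of parallelotopes gives the following strengthening, which appears to be new.

\begin{theor}\label{t: absolute}
Theorem~\ref{t: main} holds with $\delta=1/100$ in every dimension $n\geq 2$.
\end{theor}

\begin{rem}
The bound $2^n-1$ cannot be lowered in any neighborhood of the cube. As shown in \cite{LT},
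it is attained when one vertex of $Q$ is moved slightly along an edge.
\end{rem}

\section{Notation and preliminaries}

We write $e_1,\dots,e_n$ for the coordinate vectors, $[x,y]$ for the segment joining $x$ and $y$,
and $B-B$ for the set $\{x-y:\,x,y\in B\}$. The cube $Q$ is the union of the $2^n$ smaller cubes
$$Q_w:=\{x\in Q:\ w_jx_j\geq 0\mbox{ for all }j\leq n\},\qquad w\in\{-1,1\}^n.$$
Throughout the paper,
$$\alpha:=1/18,\qquad v:=(1,\dots,1,1),\qquad v':=(1,\dots,1,-1).$$
A convex body $B$ is in a {\it tight position} if
$$B\subset Q,\qquad (1-\alpha)Q\subset\Inter B,\qquad 2e_k\in B-B\;\mbox{ for all }k\leq n.$$
Permutations and sign changes of the coordinates preserve these conditions.

\begin{lemma}\label{l: position}
If $\dist(B,Q)\leq 1+\delta$ with $\delta=\alpha^n/(3n)$, then some affine image of $B$ is in a tight position.
\end{lemma}
\begin{proof}
Take a parallelotope of least volume containing $B$. After an affine map, it is $Q$.

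Suppose that $2e_k\notin B-B$. By separation, there is a vector $u$ with
$\langle u,x-y\rangle<2u_k$ for all $x,y\in B$. Taking $x=y$ shows that $u_k>0$, so we may assume $u_k=1$.
Then $B$ lies in a slab $\{a\leq\langle u,x\rangle\leq b\}$ with $b-a<2$.
Together with the slabs $\{|x_j|\leq 1\}$, $j\neq k$, it cuts out a parallelotope which contains $B$
and has volume $2^{n-1}(b-a)<2^n$. This contradicts minimality.

Minimality also gives $\Vol(Q)\leq(1+\delta)^n\,\Vol(B)$. Since $(1+\delta)^{-n}\geq 1-n\delta$, we get
$$\Vol(Q\setminus B)\leq n\delta\,\Vol(Q)=\tfrac13\Vol(\alpha Q).$$
If a point $x\in(1-\alpha)Q$ were not in $\Inter B$, then $B$ would lie on one side of a hyperplane through $x$.
It would thus miss half of the cube $x+\alpha Q\subset Q$, which the last estimate forbids.
\end{proof}

\section{High-level structure of the proof}

Here we state two lemmas and deduce Theorem~\ref{t: main} from them; their proofs occupy the next section.
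Let $B$ be in a tight position and let $w\in\{-1,1\}^n$. Looking at one coordinate at a time, we see that
\begin{equation}\label{eq: inward}
\left.\begin{array}{l}x\in Q_w,\\ \alpha\leq -w_jg_j\leq 1-\alpha\;\mbox{ for all }j\leq n\end{array}\right\}
\;\Longrightarrow\; x+g\in(1-\alpha)Q\subset\Inter B.
\end{equation}
So one direction suffices for each set $\partial B\cap Q_w$, and there is much freedom in choosing it.
We will use this freedom to let a direction do part of the work in an adjacent cube as well.

Call a point $p\in B$ a {\it $w$-corner} of $B$ if
\begin{equation}\label{eq: corner}
w_i(y_i-p_i)<\|y-p\|_\infty\quad\mbox{for all }y\in B\setminus\{p\}\mbox{ and all }i\leq n.
\end{equation}
For example, $w$ is a $w$-corner of $Q$. Corners take the place of the pseudo-vertices of \cite{LT}.
A body need not have a $w$-corner, but {\it it has at most one}.
Indeed, for two distinct $w$-corners $p$ and $q$, applying \eqref{eq: corner} to each of them would give
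$|q_i-p_i|<\|q-p\|_\infty$ for every $i$.

The first lemma says that $n$ directions, each nearly parallel to its own coordinate hyperplane,
take care of all of $\partial B\cap Q_w$ except for the corner.

\begin{lemma}\label{l: neighbors}
Let $B$ be in a tight position, let $w\in\{-1,1\}^n$, and let the vectors $d^1,\dots,d^n$ satisfy
$$|d^i_i|\leq\alpha,\qquad \tfrac16\leq -w_jd^i_j\leq\tfrac56\quad\mbox{for all }j\neq i.$$
Then every point of $\partial B\cap Q_w$ which is not a $w$-corner is illuminated by one of $d^1,\dots,d^n$.
\end{lemma}

The second lemma supplies a direction of this type which also illuminates two adjacent corners.

\begin{lemma}\label{l: merged}
Let $B\neq Q$ be in a tight position. After a permutation and sign changes of the coordinates, there is a vector
$$d\in\big[-\tfrac56,-\tfrac16\big]^{n-1}\times[-\alpha,\alpha]$$
such that $p+2d\in\Inter B$ whenever $p$ is a $v$-corner or a $v'$-corner of $B$.
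\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t: main}]
By Lemma~\ref{l: position}, we may assume that $B$ is in a tight position, and $B\neq Q$ because $\dist(B,Q)>1$.
Choose the coordinates and the vector $d$ as in Lemma~\ref{l: merged}.
For $w\in\{-1,1\}^n$, let $s(w)$ be the element of
$$\big\{-\tfrac12,\alpha\big\}^{n-1}\times\big\{-\tfrac12,\tfrac12\big\}$$
whose coordinates have signs opposite to those of $w$. We claim that $B$ is illuminated by the $2^n-1$ vectors
$$S:=\{s(w):\,w\neq v,v'\}\cup\{d\}.$$

Let $x\in\partial B$, and choose $w$ with $x\in Q_w$. If $w\notin\{v,v'\}$, then $s(w)$ illuminates $x$ by \eqref{eq: inward}.
Now let $w\in\{v,v'\}$. If $x$ is a $w$-corner, then $d$ illuminates it. Otherwise, set
$$d^i:=s(w-2e_i)\quad(i<n),\qquad d^n:=d.$$
All these vectors belong to $S$. For $i<n$ we have $d^i_i=\alpha$ and $-w_jd^i_j=\frac12$ for $j\neq i$,
while $d^n$ satisfies the hypothesis of Lemma~\ref{l: neighbors} because $w_1=\dots=w_{n-1}=1$.
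By that lemma, one of them illuminates $x$.
\end{proof}

Theorem~\ref{t: absolute} follows in the same way, with Lemma~\ref{l: position} replaced by the next statement.
It is not needed for Theorem~\ref{t: main}.

\begin{lemma}\label{l: absolute}
If $\dist(B,Q)\leq 1.01$, then some affine image of $B$ is in a tight position.
\end{lemma}

\section{Proofs of Lemmas~\ref{l: neighbors}--\ref{l: absolute}}

\subsection{Proof of Lemma~\ref{l: neighbors}}

Suppose that $x\in\partial B\cap Q_w$ is not a $w$-corner. Then there are $y\in B\setminus\{x\}$ and $i\leq n$ with
$w_i(y_i-x_i)=\|y-x\|_\infty$. Put
$$t:=\frac{2\alpha}{\|y-x\|_\infty},\qquad g:=d^i-t(y-x).$$
We have $-w_ig_i=-w_id^i_i+2\alpha\in[\alpha,3\alpha]$.
For $j\neq i$, the number $-w_jg_j$ is within $2\alpha$ of $-w_jd^i_j\in[3\alpha,1-3\alpha]$,
so it lies in $[\alpha,1-\alpha]$.
Thus $x+g\in\Inter B$ by \eqref{eq: inward}, and convexity gives
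$$x+\frac{d^i}{1+t}=\frac{(x+g)+ty}{1+t}\in\Inter B.$$
Hence $d^i$ illuminates $x$.\qed

\subsection{Proof of Lemma~\ref{l: merged}}

Let $\eta\geq 0$ be the least number with $(1-\eta)Q\subset B$. Since $B\neq Q$, we have $0<\eta<\alpha$.
We will put the two corners in a thin box of height $2-\eta$, and then find a taller and wider box inside $B$.

\smallskip

\noindent\textit{Step 1: a box containing the corners.}
By the minimality of $\eta$, some vertex of $(1-\eta)Q$ lies on $\partial B$.
After sign changes, this vertex is $(1-\eta)v$. Let $u\neq 0$ be an outer normal to $B$ there, so that
$$\langle u,x-(1-\eta)v\rangle\leq 0\quad\mbox{for all }x\in B.$$
Taking $x=(1-\eta)(v-e_j)$ shows that $u_j\geq 0$ for all $j$.
Consequently, every point of $B$ has a coordinate not exceeding $1-\eta$.
As there is at most one $v$-corner, we may permute the coordinates so that, if it exists,
its last coordinate is at most $1-\eta$.

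Next, any $w$-corner $p$ is within $\ell_\infty$--distance $\eta$ of the point $y:=(1-\eta)w\in B$.
Indeed, if $p\neq y$, take $i$ with $|p_i-y_i|=\|p-y\|_\infty$. Then \eqref{eq: corner} forces
$$\|p-y\|_\infty=w_i(p_i-y_i)\leq 1-(1-\eta)=\eta.$$
So $1-2\eta\leq w_jp_j\leq 1$ for all $j$. It follows that the $v$-corner and the $v'$-corner, whenever they exist, lie in the box
$$E:=[1-2\eta,1]^{n-1}\times[-1,1-\eta].$$

\smallskip

\noindent\textit{Step 2: a larger box inside $B$.}
Since $2e_n\in B-B$, the body contains a segment $[z-e_n,z+e_n]$.
From $B\subset Q$ we get $z\in Q$ and $z_n=0$. By convexity, $B$ contains the box
\begin{align*}
R&:=\tfrac23\,[z-e_n,z+e_n]+\tfrac13(1-\eta)Q\\
&\phantom{:}=\tfrac23z+\big[-\tfrac{1-\eta}3,\tfrac{1-\eta}3\big]^{n-1}\times\big[-1+\tfrac\eta3,1-\tfrac\eta3\big].
\end{align*}
Define $d$ by $2d:=\frac23z+(-1,\dots,-1,\frac\eta2)$. Since $0<\eta<\frac17$, we have
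$$E+2d=\tfrac23z+[-2\eta,0]^{n-1}\times\big[-1+\tfrac\eta2,1-\tfrac\eta2\big]\subset\Inter R\subset\Inter B.$$
Finally, $d_j=\frac13z_j-\frac12\in[-\frac56,-\frac16]$ for $j<n$, and $d_n=\frac\eta4\in[-\alpha,\alpha]$.\qed

\medskip

The proof of Theorem~\ref{t: main} is now complete. The last subsection serves only Theorem~\ref{t: absolute}.

\subsection{Proof of Lemma~\ref{l: absolute}}

Let $\lambda:=1.011$ and $r:=1/80$. After an affine map, $Q\subset B\subset\lambda Q+y$ for some $y$.
This forces $\|y\|_\infty\leq\lambda-1$, and so
$$Q\subset B\subset(2\lambda-1)Q,\qquad 2Q\subset B-B\subset 2\lambda Q.$$
Write $h(u):=\max\{\langle u,x\rangle:\,x\in B-B\}$.
Call a matrix $U$ with rows $u^1,\dots,u^n$ {\it admissible} if $u^k_k=1$ and $\sum_{j\neq k}|u^k_j|\leq r$ for all $k$.
Such a matrix satisfies $\|Ux-x\|_\infty\leq r\|x\|_\infty$, so it is invertible and $U(Q)\supset(1-r)Q$.
The parallelotope circumscribed about $B$ with facet normals $\pm u^1,\dots,\pm u^n$ has volume $\prod_k h(u^k)/|\det U|$.
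Choose an admissible $U$ minimizing this volume, and let $P$ be the corresponding parallelotope.

We first show that the edge vectors of $P$ lie in $B-B$. Fix $k$, and let $f$ be the edge vector determined by
$Uf=h(u^k)e_k$. For $j\neq k$ we have $|f_j|=|(Uf-f)_j|\leq r\|f\|_\infty$.
Take $t>0$ with $tf\in\partial(B-B)$, let $u\neq0$ be an outer normal to $B-B$ at $tf$, and put $\sigma:=\sum_{j\neq k}|u_j|$. Then
$$2(|u_k|+\sigma)\leq h(u)=\langle u,tf\rangle\leq\|tf\|_\infty(|u_k|+r\sigma)\leq 2\lambda(|u_k|+r\sigma).$$
Hence $\sigma\leq\frac{\lambda-1}{1-\lambda r}|u_k|\leq r|u_k|$. In particular $u_k\neq 0$,
and replacing the row $u^k$ by $u/u_k$ gives another admissible matrix.
This replacement keeps the $n-1$ slabs parallel to $f$ and, since $\langle u,tf\rangle=h(u)$, turns the edge $f$ into $tf$.
It therefore multiplies the volume by $t$. By minimality $t\geq 1$, and so $f\in B-B$.

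Now $U(P)=\prod_k[-a_k,b_k]$, where $1\leq a_k,b_k\leq(2\lambda-1)(1+r)$, and $U(B)\supset(1-r)Q$.
Each facet of $(1-r)Q$ is at distance at most
$$(2\lambda-1)(1+r)-(1-r)<0.05<\alpha$$
from the corresponding facet of $U(P)$. Map $U(P)$ onto $Q$ by translating it and multiplying the $k$-th coordinate by
$2/(a_k+b_k)\leq 1$. These distances do not increase, so the image of $U(B)$ contains $(1-\alpha)Q$ in its interior.
It lies in $Q$, and the edge vectors of $P$ have become $2e_1,\dots,2e_n$. Thus it is in a tight position.\qed

\end{document}
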